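# A short proof of approximate majorization for persuasion under polymatroid constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Munagala, Shen and Zhu proved that multi-agent Bayesian persuasion under a polymatroid constraint admits an $O((\log V)/\varepsilon)$-majorized signaling policy, whose utilities can be approximated in polynomial time. We give a short, self-contained proof of both statements. The policy sends one threshold bit per agent and breaks ties by a random priority order. The order is found by simulating the rule "poorest first", and one summation by parts proves both fairness and convergence. A separate example shows that the ratio is optimal up to a constant factor.

## 1. The model and the theorem

We use the model of [1, Sections 2 and 4]. For $y\in\mathbb R^n$, write $y(S)=\sum_{i\in S}y_i$, and let $Q_j(y)=\min_{|S|=j}y(S)$ be the sum of the $j$ smallest coordinates.

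**Agents.** There are $n$ agents with independent values $v_i\in[1,V]$. An allocation is a vector $x\ge0$ with $x(S)\le f(S)$ for all $S\subseteq[n]$. Here $f$ is monotone and submodular, and $f(\emptyset)=0$.

**Buckets.** Let $0<\varepsilon\le1$, and put
$$\eta=1+\varepsilon,\qquad K=\max\{1,\lceil\log_\eta V\rceil\},\qquad a_k=\eta^{k-1}.$$
The buckets are $I_k=[a_k,a_{k+1})$ for $k<K$, and $I_K=[a_K,V]$. Each has a canonical value $m_k\in I_k$.

**Schemes.** A scheme sends a signal about each agent $i$, depending only on $v_i$ and independent randomness. The resulting posterior means $\mu_i$ are therefore independent. The receiver replaces $\mu_i$ by the canonical value $c_i$ of its bucket and chooses an allocation maximizing $\sum_i c_ix_i$. The scheme specifies how ties are broken. As in [1, Section 4.1], agent $i$ gets utility $c_ix_i$.

**Policies.** A policy $\Omega$ is a distribution over schemes, and the receiver knows which scheme is drawn. Let $U(\Omega)$ be its vector of expected utilities. The policy is *$\alpha$-majorized* [7] if
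$$Q_j(U(\Omega'))\le\alpha\,Q_j(U(\Omega))\qquad\text{for every policy }\Omega'\text{ and every }j.$$

**Computation.** For the algorithm only, the priors are finite lists, $f$ is given by an oracle, and we count arithmetic operations. An additive error requires a scale, so we take $f(\{i\})\le1$, as is implicit in [1, Section 3.2]. Otherwise the errors are multiplied by $\max_i f(\{i\})$.

> **Theorem.**
>
> **(a)** There is an $\eta K$-majorized policy $\Omega^*$. In particular, it is $O(1+(\log V)/\varepsilon)$-majorized.
>
> **(b)** For every $\delta>0$ there is a policy $\hat\Omega$ with $\|U(\hat\Omega)-U(\Omega^*)\|_2\le\delta$ that can be sampled by computing $nK$ quantile thresholds and running the greedy algorithm $\lceil nV^2/\delta^2\rceil$ times. With probability at least $1-\beta$, $\lceil V^2\delta^{-2}\ln(2n/\beta)\rceil$ repetitions produce an explicitly listed policy whose utilities are within $2\delta$ of $U(\Omega^*)$ in every coordinate.

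The running time is thus polynomial in $nV/(\varepsilon\delta)$ and the input size. If utility is measured as $\mu_ix_i$ instead, each utility changes by a factor of at most $\eta$, so (a) holds with ratio $\eta^3K$.

## 2. Previous work and what is new

Banerjee, Munagala, Shen and Wang [2] proved a logarithmic bound for selecting one agent, and a lower bound of $\Omega(\log\log V)$. The polymatroid theorem is due to Bai, Munagala, Shen and Zhu [1, Theorem 4.9]. Theirs is the only earlier proof I know.

For existence, that proof introduces auxiliary "fake" utilities. It shows that their achievable set lies between a new polymatroid and its base polytope, takes Minkowski sums, and applies Tamir's theorem on least majorized elements [10]. Its signals are solutions of linear programs, analyzed by a pooling procedure. The algorithm, which is sketched, solves $n$ exponential-size linear programs by binary search, multiplicative weights and sampling, and then solves a combined program.

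**The new proof needs none of this machinery.** It works with the utilities themselves, and never needs to describe their achievable set or show that a derived function is submodular. It uses the fact that a priority order is best for all of its prefixes at once. This gives identity (3) below, from which both parts follow. The only named results used without proof are Jensen's and Hoeffding's inequalities.

There are three by-products.

- The algorithm has an explicit iteration count and approximates every coordinate of the utility vector.
- The proof handles an endpoint problem. With half-open buckets, the "maximal mappings" of [1] need not exist. For $v$ uniform on $\{1,3\}$, the probability of $\mu\in[1,2)$ can approach $1$ but cannot equal it.
- The same signals give a lower bound of $K-2$ on the ratio (Section 4).

**Borrowed ideas.** Choosing a random bucket and steering posterior means into it comes from [2]. The quantity $\varphi_k$ below, and its use to replace signals one agent at a time, come from [1]. The greedy algorithm is Edmonds's [5], and pooling a tail of the prior is standard (see, for example, [9]). The minimum-norm point is Fujishige's [6]. For its majorization property in base polytopes, see [4, 10]. The convergence argument is Blackwell's [3], and similar iterations appear in resource pooling [11] and as the Frank–Wolfe method on base polytopes [8]. Everything we need from these sources is proved here.

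## 3. The proof

### 3.1 Priority rules

Let $\pi$ be an order of the agents. The *priority rule* $\pi$ serves agents from the highest bucket to the lowest, following $\pi$ within each bucket. It allocates greedily: $x_i=f(P_i\cup\{i\})-f(P_i)$, where $P_i$ is the set served before $i$.

Given posterior means $\mu$, let $B_k$ be the set of agents in bucket $k$ or higher, with $B_{K+1}=\emptyset$. Define
$$\varphi_k(S,\mu)=m_k\Big[f\big(B_{k+1}\cup(S\cap B_k)\big)-f(B_{k+1})\Big]\ \ge 0 .$$

**Lemma 1.**

1. *Every receiver-optimal allocation gives $S$ total utility at most $\sum_k\varphi_k(S,\mu)$. The priority rule $\pi$ is receiver-optimal, and attains this bound whenever $S$ is a prefix of $\pi$.*
2. *As a function of one coordinate $\mu_i$, $\varphi_k(S,\mu)$ depends only on whether $\mu_i$ is above, below or in $I_k$, and it is largest in $I_k$.*

*Proof.* (1) The greedy allocation is feasible: submodularity gives $x_i\le f((P_i\cap S)\cup\{i\})-f(P_i\cap S)$, and these bounds sum over $i\in S$ to $f(S)$. It also satisfies $x(S)=f(S)$ on every prefix of the service order, including each $B_k$.

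With $m_0=0$, the receiver's objective is $\sum_k(m_k-m_{k-1})\,x(B_k)$. So an allocation is optimal exactly when $x(B_k)=f(B_k)$ for all $k$. In that case the members of $S$ in bucket $k$ get utility
$$m_k\Big[x\big(B_{k+1}\cup(S\cap B_k)\big)-x(B_{k+1})\Big]\le\varphi_k(S,\mu).$$
If $S$ is a prefix of $\pi$, then $B_{k+1}\cup(S\cap B_k)$ is a prefix of the service order, so the rule $\pi$ gives equality.

(2) Let $A\subseteq C$ be the sets $B_{k+1}$ and $B_{k+1}\cup(S\cap B_k)$ with $i$ removed. When $\mu_i$ is above, below or in $I_k$, the value of $\varphi_k/m_k$ is respectively
$$f(C\cup\{i\})-f(A\cup\{i\})\ \le\ f(C)-f(A)\ \le\ f\big(C\cup(S\cap\{i\})\big)-f(A).\qquad\square$$

### 3.2 One bit per agent

**Lemma 2.** *Fix a random value $v\in[1,V]$, a bucket $I$, and $\gamma\in(0,1)$ with $\gamma\le\varepsilon/V$. There is a one-bit signal, with posterior mean $\mu^*$, such that*
$$\mathbb E\,h(\mu^*)\ge(1-\gamma)\,\mathbb E\,h(\mu)$$
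*for the posterior mean $\mu$ of every signal, and for every $h\ge0$ that depends only on whether its argument is above, below or in $I$ and is largest in $I$.*

*Proof.* Let $\theta=\mathbb Ev$. If $\theta\in I$, reveal nothing. Otherwise let $a<b$ be the endpoints of $I$.

For $s\in(0,1]$, let $\mathrm{lo}(s)$ and $\mathrm{hi}(s)$ be the means of the bottom and top $s$-fractions of the distribution of $v$, splitting atoms at random. These functions are continuous and monotone, and equal $\theta$ at $s=1$. The mean of $v$ on any event of probability $s$ lies between them. Take $\sup\emptyset=0$.

- **If $\theta<a$,** let $p=\sup\{s:\mathrm{hi}(s)\ge a\}$. Every signal has $\Pr[\mu\ge a]\le p$. Put $q=p$ and reveal whether $v$ is in the top $q$-fraction. If $q>0$, the mean of this fraction is $a\in I$.
- **If $\theta\ge b$,** let $p=\sup\{s:\mathrm{lo}(s)<b\}$. Every signal has $\Pr[\mu<b]\le p$. Put $q=(1-\gamma)p$ and reveal whether $v$ is in the bottom $q$-fraction. If $q>0$, the mean of this fraction is in $I$, because $\mathrm{lo}(q)<b=\mathrm{lo}(p)\le\mathrm{lo}(q)+\gamma V$ and $\gamma V\le\varepsilon\le b-a$.

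In both cases the answer "no" leaves the posterior mean on the same side of $I$ as $\theta$. With $d=\max h-h(\theta)$, we get
$$\mathbb E\,h(\mu^*)=h(\theta)+qd\ \ge\ (1-\gamma)\big(h(\theta)+pd\big)\ \ge\ (1-\gamma)\,\mathbb E\,h(\mu).\qquad\square$$

### 3.3 Existence: part (a)

**The signals.** Put $\gamma=\varepsilon/(\eta nV)$, so that $(1-\gamma)^n\ge1-\varepsilon/\eta=1/\eta$. Draw $k\in[K]$ uniformly, announce it, and use the signal of Lemma 2 for $I_k$ for every agent. Write $\mathbb E_k$ for expectation given $k$.

Let $w^\pi$ be the expected utility vector under these signals and the priority rule $\pi$, and define
$$G(S)=\frac1K\sum_k\mathbb E_k\sum_\ell\varphi_\ell(S,\mu).$$
Lemma 1 gives
$$w^\pi(S)\le G(S),\quad\text{with equality if $S$ is a prefix of $\pi$.}\tag{1}$$

Now take any scheme, with expected utility vector $y$. For a fixed $k$, replace its signals by ours, one agent at a time. Conditional on the other agents' signals, Lemma 1(2) lets us apply Lemma 2. So each replacement retains at least a $1-\gamma$ fraction of $\mathbb E\,\varphi_k(S,\mu)$. Hence
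$$y(S)\le\sum_k\mathbb E\,\varphi_k(S,\mu)\le\eta\sum_k\mathbb E_k\,\varphi_k(S,\mu)\le\eta K\,G(S).\tag{2}$$
By averaging, $y(S)\le\eta K\,G(S)$ holds for the utility vector $y$ of every policy.

**The priorities.** Let $u$ be the point of least Euclidean norm in the convex hull of the vectors $w^\pi$. Let $\Omega^*$ use our signals and an independent random order $\pi$ with $\mathbb E\,w^\pi=u$. By (1), $u(S)\le G(S)$ for all $S$, with equality for $S=\emptyset$ and $S=[n]$.

Take any $z\in\mathbb R^n$. Let $\pi$ list the agents in nondecreasing order of $z_i$, with prefixes $S_1,\dots,S_n$. Summation by parts and (1) give
$$\langle z,\,w^\pi-u\rangle=-\sum_{j<n}\big(z_{\pi(j+1)}-z_{\pi(j)}\big)\big(G(S_j)-u(S_j)\big)\ \le\ 0.\tag{3}$$
On the other hand, moving from $u$ towards any $w^\pi$ cannot decrease the norm, so
$$\langle u,\,w^\pi-u\rangle\ge0\quad\text{for every }\pi.\tag{4}$$
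For $z=u$, every term of the sum in (3) must therefore vanish. Thus $u(S)=G(S)$ for every set of the form $\{i:u_i<t\}$ or $\{i:u_i\le t\}$.

Fix $j$, and let $L$ and $H$ be these two sets when $t$ is the $j$-th smallest coordinate of $u$. Write $j=(1-\lambda)|L|+\lambda|H|$ with $\lambda\in[0,1]$. The average of $y(S)$ over the $j$-element sets with $L\subseteq S\subseteq H$ is $(1-\lambda)y(L)+\lambda y(H)$. Each of these sets has $u(S)=Q_j(u)$. So for the utility vector $y$ of any policy, (2) gives
$$Q_j(y)\le(1-\lambda)y(L)+\lambda y(H)\le\eta K\big[(1-\lambda)u(L)+\lambda u(H)\big]=\eta K\,Q_j(u).\qquad\square$$

### 3.4 Computation: part (b)

For a finite prior, $s\cdot\mathrm{lo}(s)$ and $s\cdot\mathrm{hi}(s)$ are piecewise linear, so each threshold in Lemma 2 is found by one scan of the sorted support. The policy $\hat\Omega$ uses the same signals as $\Omega^*$, and draws its priority order as follows.

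> **Poorest first.** Set $T=\lceil nV^2/\delta^2\rceil$ and $X_0=0\in\mathbb R^n$. For $t=0,\dots,T-1$:
>
> 1. Let $\pi_t$ list the agents in nondecreasing order of $X_t$.
> 2. Simulate a fresh draw of the bucket and the signals. Let $Y_t$ be the realized utility vector under the rule $\pi_t$.
> 3. Set $X_{t+1}=X_t+Y_t$.
>
> Output one of $\pi_0,\dots,\pi_{T-1}$, chosen uniformly.

Given the past, $Y_t$ has mean $w^{\pi_t}$. Hence $U(\hat\Omega)=\mathbb E X_T/T$. Put $D_t=X_t-tu$. By (3) and (4),
$$\langle D_t,\,w^{\pi_t}-u\rangle=\langle X_t,\,w^{\pi_t}-u\rangle-t\,\langle u,\,w^{\pi_t}-u\rangle\le0 .$$
Since $D_{t+1}=D_t+(Y_t-u)$ and $Y_t,u\in[0,V]^n$, expanding the square gives
$$\mathbb E\|D_{t+1}\|_2^2\le\mathbb E\|D_t\|_2^2+nV^2.$$
By Jensen's inequality,
$$\|U(\hat\Omega)-u\|_2=\frac{\|\mathbb E D_T\|_2}{T}\le V\sqrt{n/T}\le\delta .$$

For an explicit policy, run the procedure $M=\lceil V^2\delta^{-2}\ln(2n/\beta)\rceil$ times independently, and use the uniform distribution on the $M$ outputs. Its utility vector is an average of $M$ independent vectors in $[0,V]^n$ with mean $U(\hat\Omega)$. By Hoeffding's inequality, the probability that some coordinate deviates from its mean by more than $\delta$ is at most $2ne^{-2M\delta^2/V^2}\le\beta$. $\square$

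This completes the proof of the theorem.

## 4. Complement: the ratio is tight

The informal Theorem 1.1 of [1] prints the ratio as $O(\log\frac V\varepsilon)$, whereas the formal Theorem 4.9 and its proof give $O((\log V)/\varepsilon)$. The following example shows that the formal version is the right one: already for $V=2$, the ratio must be $\Omega(1/\varepsilon)$. It concerns the bucketing receiver of Section 1.

**Proposition.** *Fix $V$ and $\varepsilon$ with $K\ge3$, and let $\alpha<K-2$. Some instance with $f(S)=\min\{|S|,1\}$ has no $\alpha$-majorized policy.*

*Proof.* Fix $\theta\in(a_K,V)$ and let $N\to\infty$. There are $N$ *blockers*, each with values in $\{1,V\}$ and mean $\theta$. For each $k=2,\dots,K-1$ there is also a *target* $k$, whose value is $a_k$ with probability $1/N$ and $1$ otherwise. Put
$$q_k=\frac{V-\theta}{V-a_{k+1}},\qquad s_k=\frac{m_kq_k^N}{N}.$$
Then $0<q_1<\dots<q_{K-1}<1$.

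**For each $k\in\{2,\dots,K-1\}$, some policy has $Q_{k-1}\ge(1-o(1))s_k$.** Reveal the targets' values. For each blocker use the signal of Lemma 2 for $I_k$, with $\gamma=N^{-2}$. A blocker has $\mathrm{lo}(s)=\max\{1,V-(V-\theta)/s\}$, so it lands in $I_k$ with probability $(1-\gamma)q_k$, and in $I_K$ otherwise. Break ties in favor of targets, and uniformly among blockers.

A target $\ell\ge k$ is selected whenever it is the only target with value above $1$ and all blockers land in $I_k$. It therefore gets at least $(1-o(1))s_k$. Each blocker gets at least $(1-q_k^N)/N$, which exceeds $s_k$ for large $N$. Only $k-2$ agents remain, which proves the claim.

**Every policy has $\sum_{k=2}^{K-1}Q_{k-1}/s_k\le1+o(1)$.** Fix a scheme. For a blocker $i$, put $\rho_{ik}=\Pr[\mu_i<a_{k+1}]/q_k$, and let $R_k$ be the product of $\rho_{ik}$ over all blockers. Since $V-\mu_i$ is nonnegative with mean $V-\theta$, we have $\rho_{ik}\le1$. For $j<k$ we also have
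$$V-\theta\ \ge\ (V-a_{k+1})\Pr[\mu_i<a_{k+1}]+(a_{k+1}-a_{j+1})\Pr[\mu_i<a_{j+1}].$$
Dividing by $V-\theta$ gives $\rho_{ik}+(\varepsilon/V)\rho_{ij}\le1$. Therefore
$$\rho_{ij}\rho_{ik}\le\min\{\rho_{ij},\rho_{ik}\}\le(1+\varepsilon/V)^{-1},$$
and $R_jR_k\le(1+\varepsilon/V)^{-N}$. All but the largest $R_k$ are thus $o(1)$, so $\sum_kR_k\le1+o(1)$, uniformly over schemes.

Among targets $2,\dots,k$, only target $k$ can reach bucket $k$, and it does so with probability at most $1/N$. Selecting it there requires every blocker's posterior mean to be below $a_{k+1}$. Any other selection of these targets requires every blocker's posterior mean to be below $a_k$. Their total expected utility is therefore at most
$$s_kR_k+Vq_{k-1}^N=s_k\big(R_k+o(1)\big).$$
Averaged over the schemes of a policy, this total bounds $Q_{k-1}$ from above. Dividing by $s_k$ and summing proves the claim.

By the two claims, an $\alpha$-majorized policy would satisfy $(K-2)(1-o(1))/\alpha\le1+o(1)$. This fails for large $N$. $\square$
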